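# Generic failure of the Monge ansatz for the Coulomb cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** For three particles in $\mathbb R^d$, $d\ge2$, we prove that the densities whose Coulomb transport problem has an optimal map form a nowhere dense subset of $L^1$. For every $N\ge3$, optimal maps fail to exist on an $L^1$-open, weakly dense set, and the densities whose symmetric optimizers are all strictly correlated states form a nowhere dense set. We also construct positive, real-analytic, radial three-particle densities with no optimal map. The main tool is a second-order stability theorem for multi-marginal Kantorovich potentials.

## 1. Introduction

Let $d\ge2$, $N\ge3$, and
$$c(p)=\sum_{i<j}\frac1{|p_i-p_j|},\qquad p=(p_1,\dots,p_N)\in(\mathbb R^d)^N .$$
Let $\mathcal D$ be the set of probability densities on $\mathbb R^d$ with the $L^1$ distance. We identify densities with measures. A *plan* for $\rho$ is a probability measure $\gamma$ on $(\mathbb R^d)^N$ with all marginals $\rho$. It is *optimal* if it minimizes $\int c\,d\gamma$. It is *Monge* if $\gamma=(\mathrm{id},T)_\#\rho$ for a Borel map $T=(T_2,\dots,T_N)$. The Monge ansatz of density functional theory, also called the strictly correlated electrons (SCE) ansatz [SGS], asserts that some optimal plan is Monge.

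**Known results.** The ansatz holds for two particles [BDG, CFK] and on the line [CDD], and it always gives the correct infimum [CD].

For radial densities, Pass [P2] found optimizers that are not Monge. Colombo–Stra [CS] and Bindini–De Pascale–Kausamo [BDK] showed that the maps proposed in [SGS], and their natural variants, need not be optimal. These results do not exclude other optimal maps.

The strongest previous result is due to OpenAI [O]: for $N=3$ and each $d\ge2$, there is a smooth density with no optimal Monge plan. That density lives on five small components, and its pieces are exact images of one another under specially constructed diffeomorphisms. This leaves open whether the ansatz holds for typical densities, for positive densities, or for radial densities. It also leaves open the case $N\ge4$.

**New results.** For $0<\theta\le1$, call a plan $\gamma$ for $\rho$ *$\theta$-Monge* if $\gamma\ge\theta\,(\mathrm{id},T)_\#\rho$ for some Borel map $T$. Thus $1$-Monge means Monge. A plan concentrated on $m$ graphs over the first variable is $1/m$-Monge, as one sees by selecting the heaviest branch at each point.

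Let $\mathcal M_\theta\subset\mathcal D$ be the set of densities having a $\theta$-Monge optimal plan, and put
$$\mathcal O_\theta=\mathcal D\setminus\overline{\mathcal M_\theta}.$$
This is the open set on which non-existence survives all small $L^1$ perturbations.

**Theorem A.** *Let $N=3$ and $d\ge2$. For every $\theta\in(0,1]$, the open set $\mathcal O_\theta$ is dense in $\mathcal D$. In particular, the densities admitting an optimal Monge plan form a nowhere dense set.*

By Baire's theorem, a generic density therefore has no optimal plan concentrated on finitely many graphs. Moreover, the ansatz fails on a relatively open and dense subset of every $L^1$-dense class of densities. Examples are finite Gaussian mixtures and the physical class $\sqrt\rho\in H^1$.

By an *SCE state* we mean the symmetrization of a Monge plan whose maps $T_j$ are injective off a null set. This includes the usual cyclic form $T_j=S^{j-1}$ with $S^N=\mathrm{id}$.

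**Theorem B.** *Let $N\ge3$, $d\ge2$ and $\theta\in(0,1]$.*

1. *The open set $\mathcal O_\theta$ is weakly dense in the probability measures on $\mathbb R^d$.*
2. *Every density outside the $L^1$ closure of $\mathcal O_\theta$ has a symmetric optimal plan whose two-particle marginal is not singular with respect to Lebesgue measure on $\mathbb R^{2d}$.*
3. *The densities all of whose symmetric optimal plans are SCE states form a nowhere dense subset of $\mathcal D$.*

For $N\ge4$ we do not rule out the diffuse optimizers in part 2, so $L^1$-density of $\mathcal O_\theta$ is proved only for $N=3$. Such optimizers would have support of dimension at least $2d$; see [P1, BF] for dimension bounds.

**Theorem C.** *Let $N=3$ and $d\ge2$. The set $\mathcal O_1$ contains radial densities that are strictly positive and real-analytic.*

For $d=2$, it follows that the reduced radial problem of [CS, BDK] can have no optimal map of any kind. Indeed, optimal radial maps $t_j$, with a Borel choice of minimizing angles $\vartheta_j$, would lift to optimal maps $re^{i\varphi}\mapsto t_j(r)e^{i(\varphi+\vartheta_j(r))}$.

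**Method.** The underlying obstruction is mass splitting: one region is coupled to several others, none of which has room for all its mass. This mechanism is due to Gerolin–Kausamo–Rajala [GKR] and was adapted to the Coulomb cost in [O]. We show that it persists under rough perturbations of the density (Section 3). We then show that it can be realized near every configuration and inserted into a given optimal plan (Section 4).

## 2. Preliminaries

Write $A[\xi]=\xi\cdot A\xi$, let $\operatorname{Sym}$ denote averaging over permutations of the particles, and set
$$E_u(p)=c(p)-\sum_i u(p_i).$$
We often use the following elementary fact. Suppose $u$ is bounded on a set $Y$ carrying $\rho$, that $E_u\ge0$ on $Y^N$, and that some plan for $\rho$ is concentrated on $\{E_u=0\}$. Then the optimal plans are exactly the plans concentrated on $\{E_u=0\}$.

Let $\mathcal U_L$ be the set of $L$-Lipschitz functions $u$ on $\mathbb R^d$ such that $|u|\le L$, $u-\frac L2|x|^2$ is concave, and $E_u\ge0$. It is convex, and compact for locally uniform convergence.

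**Duality** [BCD, Theorems 2.4, 2.6, 3.4, 3.6]. *Given $\beta>0$, there are $\alpha,L>0$ with the following property. Suppose*
$$\sup_x\rho(B(x,\beta))<\frac1{N(N-1)^2}.$$
*Then optimal plans exist and are supported in $\{\min_{i\ne j}|p_i-p_j|\ge\alpha\}$. There is $u\in\mathcal U_L$, called a potential for $\rho$, such that $E_u=0$ on their supports.*

The mixed Hessians of $c$ are the symmetric invertible matrices
$$C_{ij}=D_iD_jc=\frac{I-3e_{ij}\otimes e_{ij}}{|p_i-p_j|^3},\qquad e_{ij}=\frac{p_i-p_j}{|p_i-p_j|}.$$
The next lemma says that the three-marginal sign condition of Pass [P1] fails at every configuration.

**Lemma 1.** *For any three distinct points, the form $q_2\cdot C_{23}q_3$ takes both signs on the space $\{(q_2,q_3):C_{12}q_2+C_{13}q_3=0\}$.*

*Proof.* With $q_2=C_{12}^{-1}z$ and $q_3=-C_{13}^{-1}z$, the form equals $-z\cdot C_{12}^{-1}C_{23}C_{13}^{-1}z$. Take a two-dimensional subspace containing the vectors $e_{ij}$. Each $C_{ij}$ preserves it and has negative determinant on it. The same is therefore true of the triple product, which thus has one positive and one negative real eigenvalue there. Take $z$ to be either eigenvector. ∎

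## 3. Second-order stability

A *regular piece* of $\rho_*\in\mathcal D$ is an open set $\Omega$, on which $\rho_*$ is smooth and positive, together with $v\in C^\infty(\Omega)$ such that $D^2v$ is bounded and $E_v\ge0$ on $\Omega^N$. Writing
$$\Sigma=\{p\in\Omega^N:E_v(p)=0\},\qquad H=D^2E_v,$$
we also require the following two conditions.

- **(R1)** Every optimal plan for $\rho_*$ is concentrated on $\Sigma\cup(\Omega^c)^N$.
- **(R2)** There is a finite list $V^1,V^2,\dots$ of bounded Borel vector fields on $\Omega$, spanning $\mathbb R^d$ at each point, with this property. For each $k$ and each $p\in\Sigma$, some $\xi\in\ker H(p)$ satisfies
$$\xi_i-V^k(p_i)\in\operatorname{span}\{V^h(p_i):h<k\}\quad\text{for all }i.$$

Since $\nabla E_v=0$ on $\Sigma$, the velocity of any smooth curve in $\Sigma$ belongs to $\ker H$.

Suppose $\rho_n\to\rho_*$ in $L^1$. By uniform integrability, the $\rho_n$ have potentials $u_n$ in a single class $\mathcal U_L$. By Alexandrov's theorem, $u_n$ is twice differentiable at almost every $x$. This means that it has a second-order Taylor expansion with Hessian $A_n(x)$, and that
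$$\nabla u_n(x')=\nabla u_n(x)+A_n(x)(x'-x)+o(|x'-x|)\tag{1}$$
as $x'\to x$ through points of differentiability.

**Proposition 2.** *Let $(\Omega,v)$ be a regular piece of $\rho_*$, and let $\gamma_n$ be optimal for $\rho_n$. Along a subsequence, $\gamma_n$ converges weakly to an optimal plan $\gamma$ for $\rho_*$, and $A_n\to D^2v$ in $\rho_*$-measure on $\Omega$.*

*Proof.* **Step 1: first-order limit.** Extract a subsequence such that $\gamma_n\rightharpoonup\gamma$ and $u_n\to u$ locally uniformly. Then $E_u=0$ on $\operatorname{supp}\gamma$, so $\gamma$ is optimal. By (R1), for $\gamma$-almost every $p$ with $p_1\in\Omega$,
$$\nabla u(p_1)=\nabla_1c(p)=\nabla v(p_1).$$
Hence $u-v$ is locally constant on $\Omega$.

**Step 2: limiting law of the Hessians.** The distributional Hessian of $\frac L2|x|^2-u_n$ is a nonnegative matrix-valued measure whose mass is locally bounded, uniformly in $n$. Its absolutely continuous part is $LI-A_n$. Therefore $A_n\le LI$, the sequence $A_n$ is bounded in $L^1_{\rm loc}$, and
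$$\int\psi\,A_n[\zeta]\,dx\ge\int u_n\,\partial_\zeta^2\psi\,dx\qquad(0\le\psi\in C_c^\infty,\ \zeta\in\mathbb R^d).\tag{2}$$

In particular, the laws of $(p,A_n(p_1),\dots,A_n(p_N))$ under $\gamma_n$ are tight. Pass to a subsequence converging to the law of a random element $(p,B_1,\dots,B_N)$, where $p$ has law $\gamma$.

At $\gamma_n$-almost every point, minimality of $E_{u_n}$ gives $D^2c(p)-\operatorname{diag}(A_n(p_i))\ge0$. The particles are uniformly separated, so this inequality passes to the limit. By (R1), the events $\{p\in\Sigma\}$ and $\{p_i\in\Omega\}$ agree almost surely. We work on this event and put $\Delta_i=D^2v(p_i)-B_i$. The matrices $\Delta_i$ are bounded below, and
$$G:=H(p)+\operatorname{diag}(\Delta_i)\ge0.\tag{3}$$

**Step 3: the mean of $\Delta_i$.** Since $\|\rho_n-\rho_*\|_1\to0$, the law of $(p_i,B_i)$ is also the limit of the laws of $(x,A_n(x))$ under $\rho_*$. Let $0\le\phi\in C_c^\infty(\Omega)$. The function $\phi(x)A[\zeta]$ is continuous and bounded above on $\{A\le LI\}$. Applying (2) with $\psi=\phi\rho_*$, we obtain
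$$\mathbb E\big(\phi(p_i)B_i[\zeta]\big)\ge\limsup_n\int\phi\,A_n[\zeta]\,\rho_*\,dx\ge\int\phi\,D^2v[\zeta]\,\rho_*\,dx .$$
Thus $\Delta_i$ is integrable and
$$\mathbb E(\Delta_i\mid p_i)\le0.\tag{4}$$

**Step 4: $\Delta_i=0$.** Suppose inductively that $\Delta_iV^h(p_i)=0$ almost surely, for all $i$ and all $h<k$. With $\xi$ as in (R2),
$$(G\xi)_i=\Delta_iV^k(p_i),\qquad G[\xi]=\sum_i\Delta_i[V^k(p_i)].$$
The last sum is nonnegative by (3) and has nonpositive expectation by (4). So it vanishes almost surely. Since $G\ge0$, this gives $G\xi=0$, that is, $\Delta_iV^k(p_i)=0$.

The fields span $\mathbb R^d$, so $\Delta_i=0$. Hence $B_1=D^2v(p_1)$ almost surely on $\{p_1\in\Omega\}$, which is the asserted convergence in measure. ∎

Let $H'$ be $H$ without its first block row and column. Where $H'$ is invertible, define $d\times d$ blocks $M_2,\dots,M_N$ by
$$(M_j)_{j\ge2}=-(H')^{-1}(C_{j1})_{j\ge2}.\tag{5}$$
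If $\Sigma$ contains a smooth graph $x\mapsto(x,\Phi_2(x),\dots,\Phi_N(x))$, then $M_j=D\Phi_j$ at such points of the graph. Call $p\in\Sigma$ *$\theta$-crowded* if $H'(p)$ is invertible and
$$\rho_*(p_2)\,|\det M_2(p)|<\theta\rho_*(p_1).$$

**Proposition 3.** *Suppose $\rho_*\in\overline{\mathcal M_\theta}$ has a regular piece. Then there are an optimal plan $\gamma$ for $\rho_*$ and a measure $\sigma\le\gamma/\theta$, with first marginal $\rho_*$, such that $\sigma$ gives no mass to the $\theta$-crowded points.*

*Proof.* Take $\rho_n\to\rho_*$ with optimal plans $\gamma_n\ge\theta\sigma_n$, where $\sigma_n=(\mathrm{id},T^n)_\#\rho_n$. Apply Proposition 2, and assume also that $\sigma_n\rightharpoonup\sigma$. It suffices to show that each crowded point $p^*$ has a $\sigma$-null neighbourhood.

Let $Y_n\subset\Omega$ be the set where $u_n$ is twice differentiable, $|A_n-D^2v|<\delta$, and $|\rho_n-\rho_*|<\delta$. For fixed $\delta>0$ we have $\rho_n(\Omega\setminus Y_n)\to0$.

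Put $H_n=D^2c-\operatorname{diag}(A_n(p_i))$, and define $M^n$ from $H_n$ as in (5). Choose $\delta$ and an open neighbourhood $W\subset\Omega^N$ of $p^*$, both small and independent of $n$. Then on $W\cap Y_n^N$ the matrix $H_n'$ is invertible and
$$\rho_n(p_2)\,|\det M^n_2(p)|<\theta\rho_n(p_1).\tag{6}$$
We claim that
$$F_n=\{x:(x,T^nx)\in W\cap Y_n^N\cap\{E_{u_n}=0\}\}$$
is Lebesgue null.

Otherwise, Lusin's theorem gives a compact set $F\subset F_n$ of positive measure on which $T^n$ is continuous. For $x,x'\in F$, both $p=(x,T^nx)$ and $p'=(x',T^nx')$ are critical points of $E_{u_n}$. Subtracting the critical point equations for $j\ge2$ and using (1) gives
$$H_n'(p)(T^nx'-T^nx)+\big(C_{j1}(x'-x)\big)_{j\ge2}=o(|p'-p|)\qquad(x'\to x).$$
Hence $T^n|_F$ is differentiable relative to $F$ at every point, with differential $M^n$. In particular, it is Lipschitz on each of countably many Borel sets covering $F$, so the area formula applies. Using $\theta\sigma_n\le\gamma_n$ and then (6), we get
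$$\theta\rho_n(F)\le\rho_n(T_2^n(F))\le\int_F\rho_n(T^n_2x)\,|\det M_2^n|\,dx<\theta\rho_n(F).$$
This contradiction proves the claim.

It follows that $\sigma_n(W)\le N\theta^{-1}\rho_n(\Omega\setminus Y_n)\to0$. Since $W$ is open, $\sigma(W)=0$. ∎

## 4. Creating branches

Let $U\subset\mathbb R^\ell$ be open, and let $f:U^N\to(0,\infty]$ be continuous and symmetric. We will use $f=c$ and, in Section 6, the radial cost.

An *$m$-branch skeleton* consists of configurations $p^k=(a,p_2^k,\dots,p_N^k)$, $1\le k\le m$, and a function $b:S\to\mathbb R$ on the set $S=\{a\}\cup\{p_j^k\}$. We require that:

- the $1+m(N-1)$ listed points of $S$ are distinct;
- $f(p)\ge\sum_ib(p_i)$ on $S^N$, with equality exactly at the permutations of the $p^k$;
- $f$ is smooth near each $p^k$, and $D_jD_Nf(p^k)$ is invertible for $j<N$;
- $\nabla_1f(p^k)$ is independent of $k$.

The next lemma is a general form of the local construction in [O].

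**Lemma 4.** *Given a skeleton, $b$ has a smooth extension $v$ near $S$, and there are local diffeomorphisms $\Phi_j^k$ with $\Phi_j^k(a)=p_j^k$, with the following properties. For every sufficiently small ball $\Omega_1$ centred at $a$, the union*
$$\Omega=\Omega_1\cup\bigcup_{j,k}\Phi_j^k(\Omega_1)$$
*is disjoint. The function $f(p)-\sum_iv(p_i)$ is nonnegative on $\Omega^N$, and vanishes exactly at the permutations of the points $(x,\Phi^k(x))$, $x\in\Omega_1$. At $(x,\Phi^k(x))$, its Hessian in the last $N-1$ variables is positive definite.*

*Proof.* Write $p_1^k=a$. For $j<N$ and $x$ near $p_j^k$, set
$$v(x)=b(p_j^k)+\nabla_jf(p^k)\cdot(x-p_j^k)-\tfrac\Lambda2|x-p_j^k|^2.$$
For $j=1$ this does not depend on $k$.

For large $\Lambda$, the function $g^k(z,y)=f(z,y)-\sum_{j<N}v(z_j)$ is uniformly convex in $z=(z_1,\dots,z_{N-1})$ near $p^k$. The implicit function theorem gives a smooth local minimizer $z=X^k(y)$ passing through $p^k$, and
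$$DX_j^k(p_N^k)=-\Lambda^{-1}\big(D_jD_Nf(p^k)+O(\Lambda^{-1})\big).$$
These matrices are invertible for large $\Lambda$. Near $p_N^k$, set $v(y)=g^k(X^k(y),y)$.

Near $p^k$, the function $f-\sum v(p_i)$ is now nonnegative and vanishes exactly on $\{(X^k(y),y)\}$. This manifold projects diffeomorphically to each coordinate, and writing it as a graph over the first coordinate defines $\Phi^k$.

On this manifold the Hessian is nonnegative and has rank at least $(N-1)\ell$, so its kernel is the tangent space. That space contains no nonzero vector with first component zero, which gives the last assertion.

Near the points of $S^N$ that are not permutations of the $p^k$, the strict inequality persists by continuity. It remains to take $\Omega_1$ small. ∎

**Lemma 5.** *Let $a_1,\dots,a_N$ be distinct, and let $b_1+\dots+b_N=c(a_1,\dots,a_N)$. For every $m$ and every $r>0$, there is an $m$-branch skeleton for $c$ with $|p_j^k-a_j|<r$ and $|b(p_j^k)-b_j|<r$ for all $j,k$.*

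*Proof.* By Lemma 1, choose $q_2,q_3$ with $C_{12}q_2+C_{13}q_3=0$ and $q_2\cdot C_{23}q_3<0$.

For $j\ge4$, put $w_j=C_{j2}q_2+C_{j3}q_3$. As a function of $a_j$, this is real-analytic on the connected set $\mathbb R^d\setminus\{a_2,a_3\}$ and unbounded near $a_2$. After moving $a_4,\dots,a_N$ arbitrarily little and adjusting $b_1$, we may therefore assume that all $w_j\ne0$.

For small $\varepsilon>0$, put $z_3=q_3$ and $z_j=-\varepsilon w_j$ for $j\ge4$. Define $z_2=q_2+O(\varepsilon)$ by $\sum_{j\ge2}C_{1j}z_j=0$. All the $z_j$ are nonzero. Consider
$$Q(\tau)=-\sum_{2\le i<j\le N}(z_i\cdot C_{ij}z_j)(\tau_i-\tau_j)^2 .$$
We have $Q=Q_0+\varepsilon Q_1+O(\varepsilon^2)$, where $Q_0$ is a positive multiple of $(\tau_2-\tau_3)^2$. On the kernel of $Q_0$,
$$Q_1(\tau)=\sum_{j\ge4}|w_j|^2(\tau_j-\tau_2)^2 .$$
Hence, for small $\varepsilon$, the form $Q$ is positive definite modulo constant vectors. Fix such an $\varepsilon$.

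Let $p_j(t)=a_j+tz_j$ for $j\ge3$. Since $C_{12}$ is invertible, there is a smooth curve $p_2(t)$ through $a_2$ such that $\nabla_1c(a_1,p_2(t),\dots,p_N(t))$ is constant. It satisfies $p_2'(0)=z_2$. Put
$$g(t_2,\dots,t_N)=c(a_1,p_2(t_2),\dots,p_N(t_N)),\qquad \psi_j(t)=b_j+\int_0^t\partial_{t_j}g(s,\dots,s)\,ds.$$

The function $g-b_1-\sum_j\psi_j(t_j)$ and its gradient vanish on the diagonal. Its Hessian at $0$ has zero row sums and off-diagonal entries $z_i\cdot C_{ij}z_j$, so the associated quadratic form is $Q$. The function is therefore strictly positive off the diagonal near $0$.

Choose distinct small numbers $s_1,\dots,s_m$. Set $p_j^k=p_j(s_k)$, $b(p_j^k)=\psi_j(s_k)$ and $b(a_1)=b_1$. The required inequality, with its equality cases, holds for configurations having one point near each $a_j$. Every other configuration has two points near the same $a_j$, so its cost is as large as we wish when the $s_k$ are small. ∎

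We now insert a skeleton into a given optimal plan. To make room, we only need to remove the partners of a single point.

**Lemma 6.** *Let $\rho\in\mathcal D$, let $K$ be compact, and let $u\in C(K)$ satisfy $E_u\ge0$ on $K^N$. Suppose that $E_u=0$ holds $\gamma$-almost everywhere on $K^N$, for some symmetric plan $\gamma$ for $\rho$. For $y\in K$, put*
$$Z(y)=\{p_2:\ p\in K^N,\ p_1=y,\ E_u(p)=0\}.$$
*If $Z(y)\ne\emptyset$, then for every $\theta\in(0,1]$,*
$$\operatorname{dist}(\rho,\mathcal O_\theta)\le2N\big(\rho(Z(y))+\rho(K^c)\big).$$

*Proof.* Take a compact set $K'\subset K\setminus(Z(y)\cup\{y\})$, and a configuration $(a_1,\dots,a_N)\in K^N$ with $a_1=y$ at which $E_u$ vanishes. By symmetry, no $a_j$ lies in $K'$.

Call a configuration in $(K'\cup\{a_1,\dots,a_N\})^N$ *mixed* if it contains both a point of $K'$ and some $a_j$. By the definition of $Z(y)$ and compactness, there is $\kappa>0$ such that $E_u\ge N\kappa$ on the mixed configurations containing $y$. Replace the values of $u$ at the $a_j$ by
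$$b_1=u(y)+(N-1)\kappa,\qquad b_j=u(a_j)-\kappa\quad(j\ge2).$$
Their sum is unchanged, and every mixed configuration now has $E\ge\kappa$.

Apply Lemmas 5 and 4 with $m>1/\theta$, taking $r$ and $\Omega_1$ small. The resulting set $\Omega$ is disjoint from $K'$. Let $\tilde u=u$ on $K'$ and $\tilde u=v$ on $\Omega$. By continuity and compactness, $E_{\tilde u}>0$ on configurations meeting both sets. Thus $E_{\tilde u}\ge0$ on $(K'\cup\Omega)^N$, and its zero set lies in $(K')^N\cup\Sigma$.

Let $\lambda$ be the uniform probability on $\Omega_1$. For $0<\tau<1$, define
$$\gamma_*=(1-\tau)\gamma|_{(K')^N}+\frac sm\sum_{k=1}^m\operatorname{Sym}\,(\mathrm{id},\Phi^k)_\#\lambda,$$
with $s$ chosen so that the total mass is one. Then $0<s\le\tau+N\rho((K')^c)$, and the common marginal $\rho_*$ satisfies $\|\rho-\rho_*\|_1\le2s$.

Since $\gamma_*$ is concentrated on $\{E_{\tilde u}=0\}$, condition (R1) holds. For (R2), take the coordinate vector fields on $\Omega_1$ and push them forward by the maps $\Phi_j^k$. So $(\Omega,v)$ is a regular piece of $\rho_*$. Finally,
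$$\rho_*(\Phi_j^k(x))\,|\det D\Phi_j^k(x)|=\frac1m\rho_*(x)<\theta\rho_*(x)\qquad(x\in\Omega_1).$$
Hence every $p\in\Sigma$ with $p_1\in\Omega_1$ is $\theta$-crowded. By (R1), a measure $\sigma$ as in Proposition 3 would give these points mass $\rho_*(\Omega_1)>0$, which is impossible. Therefore $\rho_*\in\mathcal O_\theta$.

To finish, let $\tau\to0$ and let $K'$ exhaust $K\setminus(Z(y)\cup\{y\})$ in measure. ∎

## 5. Proofs of Theorems A and B

### Theorem A

Let $\rho\in\mathcal D$ have potential $u$ and symmetric optimal plan $\gamma$. Choose a configuration in $\operatorname{supp}\gamma$ whose first point $y$ is a point of differentiability of $u$. Let $K$ be a closed ball containing its three points. We show that $Z(y)$ is Lebesgue null.

Whenever $E_u(y,x,z)=0$, we have
$$\nabla u(y)=\frac{x-y}{|x-y|^3}+\frac{z-y}{|z-y|^3}.$$
The map $w\mapsto w/|w|^3$ is a diffeomorphism of $\mathbb R^d\setminus\{0\}$. So this equation determines $z=\Psi(x)$, where $\Psi$ is smooth near $Z(y)$ and $C_{12}+C_{13}D\Psi=0$.

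For $x,x'\in Z(y)$, the function $E_u$ vanishes at $(y,x,\Psi x)$ and $(y,x',\Psi x')$. Subtracting these two zero values cancels the potential terms, and gives
$$0\le E_u(y,x,\Psi x')+E_u(y,x',\Psi x)=-(x'-x)\cdot C_{23}D\Psi(x)(x'-x)+o(|x'-x|^2).$$
If $x\in Z(y)$ were a Lebesgue density point, every direction would be a limit of directions of $x'-x$. We would get $q\cdot C_{23}D\Psi(x)q\le0$ for all $q$, contrary to Lemma 1. So $Z(y)$ is null.

Lemma 6 now gives $\operatorname{dist}(\rho,\mathcal O_\theta)\le6\rho(K^c)$. Let the radius of $K$ tend to infinity. ∎

### Theorem B, part 1

Let $z_1,\dots,z_n$ be distinct, with $n>N(N-1)^2$. Let $\rho_r$ be the uniform density on $K_r=\bigcup_k\overline B(z_k,r)$. For small $r$, these densities have potentials $u_r$ in a single class $\mathcal U_L$. Along a sequence $r\to0$, we may assume $u_r\to u$ locally uniformly.

For each set $I$ of $N-1$ indices, consider
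$$g_I(y)=c\big(y,(z_k)_{k\in I}\big)-\sum_{k\in I}u(z_k).$$
These functions are real-analytic on the connected set $\mathbb R^d\setminus\{z_1,\dots,z_n\}$. They are pairwise different, because their singularities differ. Choose $y$ at which their values are all different, and let $I_0$ give the smallest value.

Put $K=K_r\cup\{y\}$. Keep $u_r$ on $K_r$, and redefine its value at $y$ as
$$\min_{(x_2,\dots,x_N)\in K_r^{N-1}}\Big(c(y,x_2,\dots,x_N)-\sum_j u_r(x_j)\Big).$$
The hypotheses of Lemma 6 then hold. For small $r$, the set $Z(y)$ lies in the $N-1$ balls indexed by $I_0$. Hence $\operatorname{dist}(\rho_r,\mathcal O_\theta)\le2N^2/n$.

Every probability measure is a weak limit of such empirical measures $\frac1n\sum_k\delta_{z_k}$ with $n\to\infty$, and the claim follows. ∎

### Theorem B, part 2

Suppose every symmetric optimal plan for $\rho$ has a singular two-particle marginal. We show that $\rho\in\overline{\mathcal O_\theta}$. Fix a small $\varepsilon>0$.

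**Step 1: choosing a nearby density.** Let $\mathcal R$ be the set of nonnegative measures $\eta$ on $(\mathbb R^d)^N$, of mass $\varepsilon$, whose marginals satisfy
$$\eta_i\le\rho\ \text{ for all }i,\qquad \eta_{12}\le\rho\otimes\rho.\tag{7}$$
This set is convex and weakly compact, and it contains $\varepsilon\rho^{\otimes N}$. Put
$$\bar\eta=\frac1N\sum_i\eta_i,\qquad \rho_\eta=\frac{\rho-\bar\eta}{1-\varepsilon}.$$
Then $\rho_\eta\le2\rho$ and $\|\rho_\eta-\rho\|_1\le2\varepsilon$. Choose $L$ so that all densities bounded by $2\rho$ have potentials in $\mathcal U_L$.

The function
$$(\eta,u)\longmapsto\int\min(c,NL+1)\,d\eta+N\int u\,d(\rho-\bar\eta)$$
is affine and continuous in each variable on $\mathcal R\times\mathcal U_L$. By the minimax theorem it has a saddle point $(\eta,u)$, minimizing in $\eta$ and maximizing in $u$. Thus $u$ is a potential for $\rho_\eta$, and $\eta$ minimizes over $\mathcal R$ the integral of
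$$\min(c,NL+1)-\sum_iu(p_i).$$
This integrand is nonnegative and vanishes exactly on $\Gamma=\{E_u=0\}$.

Let $\gamma$ be a symmetric optimal plan for $\rho_\eta$. If some element of $\mathcal R$ were concentrated on $\Gamma$, then $\eta$ would be too. In that case $\operatorname{Sym}\eta+(1-\varepsilon)\gamma$ would be optimal for $\rho$ and would have a nonsingular two-particle marginal, contrary to assumption. By scaling, every measure on $\Gamma$ satisfying (7) therefore has mass less than $\varepsilon$.

**Step 2: finding a point with few partners.** Take a compact set $K_0$ with $\rho(K_0^c)\le\varepsilon$, and put $\Gamma_0=\Gamma\cap K_0^N$. For $\phi\in C(\Gamma_0)$, define
$$P(\phi)=\inf\Big(\int_{K_0^2} h\,d(\rho\otimes\rho)+\sum_i\int_{K_0} f_i\,d\rho\Big).$$
The infimum is over nonnegative continuous $h,f_i$ with $h(p_1,p_2)+\sum_if_i(p_i)\ge\phi(p)$ on $\Gamma_0$.

The functional $P$ is sublinear and vanishes on nonpositive functions. By the Hahn–Banach and Riesz theorems, there is a nonnegative measure on $\Gamma_0$ that is dominated by $P$ and has mass $P(1)$. It satisfies (7), so $P(1)<\varepsilon$.

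Choose $h,f_i$ witnessing this inequality, and let
$$K=\Big\{x\in K_0:\sum_if_i(x)\le\frac1{2N}\Big\}.$$
Then $\rho(K^c)\le(2N+1)\varepsilon$, and $h(p_1,p_2)\ge\frac12$ on $\Gamma\cap K^N$. With $Z(y)$ defined using this $K$, Fubini's theorem gives
$$\int_K\rho(Z(y))\,d\rho(y)\le2\varepsilon .$$
The compact set $Y=\{y\in K:Z(y)\ne\emptyset\}$ satisfies $2\rho(Y)\ge\rho_\eta(Y)\ge\gamma(K^N)\ge\frac12$ for small $\varepsilon$. Hence $\rho(Z(y))\le8\varepsilon$ for some $y\in Y$.

Lemma 6, applied to $\rho_\eta$, gives $\operatorname{dist}(\rho,\mathcal O_\theta)\le C_N\varepsilon$ with $C_N$ depending only on $N$. Let $\varepsilon\to0$. ∎

### Theorem B, part 3

An SCE state is $1/N!$-Monge. Its two-particle marginal lies on finitely many graphs, so it is singular. By part 2, the densities in question belong to $\overline{\mathcal O_{1/N!}}\setminus\mathcal O_{1/N!}$. This is the boundary of an open set, so it is nowhere dense. ∎

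## 6. Radial densities: proof of Theorem C

Let $N=3$, and define on $(0,\infty)^3$
$$\hat c(r_1,r_2,r_3)=\min\{c(p):|p_i|=r_i\}.$$
This function is continuous, symmetric and homogeneous of degree $-1$. It satisfies $\hat c\ge\sum_{i<j}(r_i+r_j)^{-1}$. At a minimizer, the Lagrange condition for $p_1$ is a nontrivial linear relation among $p_1,p_2,p_3$. Minimizers therefore lie in a plane through the origin.

We build a two-branch skeleton for $\hat c$, with one collinear branch and one nearly equilateral branch.

**Collinear configurations.** We use [BDK, Theorem 2.1] and the Hessian computed in its proof. Suppose $r_1<r_2<r_3$ and
$$r_2(r_3-r_1)^3>r_1(r_2+r_3)^3+r_3(r_1+r_2)^3.$$
Then the minimizers are exactly $(r_1e,-r_2e,r_3e)$ with $|e|=1$, and the planar angular Hessian is positive definite modulo rotations. In particular, for $a$ in a compact subset of $(0,1)$, $s$ near $1$ and $R$ large,
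$$\hat c(s,a,R)=\frac1{s+a}+\frac1{s+R}+\frac1{R-a}.\tag{8}$$

**Nearly equilateral configurations.** Three points dividing the unit circle into arcs $\vartheta_i$ have cost $\sum_i(2\sin(\vartheta_i/2))^{-1}$. Each summand has positive second derivative. So the equilateral triangle is the unique minimizer up to isometry, and it is nondegenerate modulo rotations.

By compactness and the implicit function theorem, for radii near $(1,1,1)$ the minimizer is unique up to $O(d)$ and can be chosen smoothly. In particular, $\hat c$ is smooth there. Writing subscripts for partial derivatives, symmetry and homogeneity give at $(1,1,1)$
$$\hat c=\sqrt3,\qquad \hat c_1=-\frac1{\sqrt3},\qquad \hat c_{11}+2\hat c_{12}=\frac2{\sqrt3}.$$
Also $\hat c(r,1,1)\le2(r^2+r+1)^{-1/2}+3^{-1/2}$, with equality at $r=1$. Hence $\hat c_{11}\le\frac5{6\sqrt3}<\frac12$. It follows that
$$\kappa:=\hat c_{12}(1,1,1)>0,\qquad \mu:=(\hat c_{11}-\hat c_{12})(1,1,1)<\tfrac12 .$$

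**The skeleton.** For small $\varepsilon>0$, put $R=1/\varepsilon$ and
$$p^1=(1,a,R),\qquad p^2=(1,1+\varepsilon,1+3\varepsilon).$$
Let $\nu=\hat c_1(p^2)=-3^{-1/2}+4\kappa\varepsilon+O(\varepsilon^2)$, and define $a>0$ by
$$(1+a)^{-2}+(1+R)^{-2}=-\nu.$$
Then $a\to3^{1/4}-1$ as $\varepsilon\to0$. By (8), $\hat c_1(p^1)=\hat c_1(p^2)$. The derivatives $\hat c_{13}$ and $\hat c_{23}$ are nonzero at $p^1$ by (8), and at $p^2$ because $\kappa>0$.

Define
$$b(1+t)=b_0+\nu t+\tfrac\mu2t^2\quad\text{for }t\in\{0,\varepsilon,3\varepsilon\},\qquad b(a)=0.85.$$
Choose $b_0$, and then $b(R)$, so that $\hat E=\hat c-\sum_ib(r_i)$ vanishes at $p^2$ and at $p^1$. As $\varepsilon\to0$,
$$b_0\to3^{-1/2},\qquad b(R)\to3^{-1/4}-3^{-1/2}-0.85=-0.6675\ldots$$

We check that $\hat E>0$ on every other unordered triple when $\varepsilon$ is small. For $t_i\in\{0,\varepsilon,3\varepsilon\}$, Taylor's formula gives
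$$\hat E(1+t_1,1+t_2,1+t_3)=\tfrac\kappa2(t_1+t_2+t_3-4\varepsilon)^2+O(\varepsilon^3).$$
The sum of the $t_i$ equals $4\varepsilon$ only for permutations of $p^2$. Next, for $t\in\{\varepsilon,3\varepsilon\}$, formula (8) gives
$$\hat E(1+t,a,R)=\big(3^{-3/4}-\tfrac\mu2+o(1)\big)t^2>0.$$
The table covers all remaining triples. Here $o$ stands for any of the three radii near $1$, and limits are taken as $\varepsilon\to0$.

| Triple | Limit of $\sum_{i<j}(r_i+r_j)^{-1}$ | Limit of $\sum_i b(r_i)$ |
|---|---|---|
| $aoo$ | $>2.019$ | $<2.005$ |
| $ooR$ | $0.5$ | $<0.488$ |
| $aao$ | $>3.10$ | $<2.28$ |
| $aaa$ | $>4.74$ | $2.55$ |
| $aaR$ | $>1.58$ | $<1.04$ |
| $aRR,\ oRR,\ RRR$ | $0$ | $<-0.48$ |

So we have a skeleton. Lemma 4, with $\ell=1$, gives a small interval $I$ around $1$, diffeomorphisms $\phi_j^k$ on $I$, and a function $\hat v$ on a union $\hat\Omega$ of five disjoint intervals.

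**The density.** Put $\Omega=\{x:|x|\in\hat\Omega\}$ and $v(x)=\hat v(|x|)$. Then $E_v\ge0$ on $\Omega^3$. Its zero set is $\Sigma=\Sigma^1\cup\Sigma^2$, where $\Sigma^k$ consists of the angular minimizers whose radii are a permutation of $(s,\phi_2^k(s),\phi_3^k(s))$ for some $s\in I$.

Define a plan as follows. Choose $s$ uniformly in $I$. Independently, choose $k=1$ with probability $\frac34$ and $k=2$ with probability $\frac14$. Take the corresponding minimizer, and apply a uniformly random orthogonal map and a uniformly random permutation.

The marginal $\rho_*$ of this plan is radial. It is smooth and positive on $\Omega$, and zero elsewhere. The plan is concentrated on $\Sigma$, so (R1) holds.

For (R2), first list the fields $x\mapsto Jx$, with $J$ running through a basis of the antisymmetric matrices. The vectors $\xi=(Jp_i)_i$ are tangent to $\Sigma$. Last, list the field $V(x)=w(|x|)x/|x|$, where
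$$w=1\ \text{ on }I,\qquad w(\phi_j^k(s))=(\phi_j^k)'(s)\ne0.$$
Through each $p\in\Sigma$ there is a smooth curve in $\Sigma$ parametrized by $s$. Its velocity $\xi$ satisfies $\xi_i-V(p_i)\perp p_i$, so this difference lies in the span of the vectors $Jp_i$. Thus $(\Omega,v)$ is a regular piece of $\rho_*$.

**The obstruction.** Let $p\in\Sigma^1$ with $|p_1|\in I$. Up to exchanging the last two particles, $p$ lies on the graph of the maps
$$\Phi_j(x)=-\phi_j^1(|x|)\,\frac{x}{|x|},\qquad j=2,3.$$
Compute $H'(p)$ in polar coordinates. By symmetry about the line containing the particles, it splits into a radial block and $d-1$ copies of the planar angular Hessian with the first particle fixed. The radial block is positive definite by Lemma 4, and the angular blocks are positive definite by the result of [BDK] quoted above. Moreover,
$$\rho_*(\Phi_j(x))\,|\det D\Phi_j(x)|=\tfrac34\rho_*(x).$$
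So $p$ is $1$-crowded.

Suppose $\rho_*\in\overline{\mathcal M_1}$. In Proposition 3 we then have $\sigma=\gamma$, so some optimal plan $\gamma$ gives these points no mass. Consequently,
$$\gamma(\Sigma^2)\ge\rho_*(\{|x|\in I\})=\tfrac13.$$
But every configuration in $\Sigma^2$ has a particle in the shell $\{|x|\in\phi_2^2(I)\}$, which has $\rho_*$-mass $\frac1{12}$. Hence $\gamma(\Sigma^2)\le\frac3{12}<\frac13$, a contradiction.

Therefore $\rho_*\in\mathcal O_1$. Since $\mathcal O_1$ is open, it also contains the convolution of $\rho_*$ with every sufficiently narrow radial Gaussian. These densities are radial, strictly positive and real-analytic. ∎
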